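# Uniformity of cocycles over subshifts with leading sequences, by a triangle inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grigorchuk, Lenz, Nagnibeda and Sell proved that every locally constant $\mathrm{SL}(2,\mathbb R)$ cocycle over a subshift with leading sequences is uniform, and that simple Toeplitz and Sturmian subshifts have leading sequences. We give short, self-contained proofs of both theorems. The first follows from a triangle inequality for $2\times2$ matrices and uses no ergodic theory. The second follows by locating a given word inside a word of maximal growth. For simple Toeplitz and Sturmian subshifts, the method also covers matrices of any size.

## 1. Results

Let $\Omega$ be a two-sided subshift over a finite alphabet, with left shift $T$. A *word* is a finite word occurring in $\Omega$. We write $\omega[i,j)=\omega(i)\cdots\omega(j-1)$. Matrices carry the Euclidean operator norm.

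A map $A$ from $\Omega$ to invertible matrices is *locally constant* if, for some $J$, the value $A(\omega)$ depends only on $\omega(-J),\dots,\omega(J)$. Its cocycle is
$$A(n,\omega)=A(T^{n-1}\omega)\cdots A(\omega),\qquad A(-n,\omega)=A(n,T^{-n}\omega)^{-1}\qquad(n\ge0).$$
We call $A$ *uniform* if $\frac1n\log\|A(n,\omega)\|$ converges to a constant as $n\to\infty$, uniformly in $\omega$.

The subshift satisfies the *leading sequence condition* (LSC) if there is a finite set $\mathcal L\subset\Omega$ with the following properties.

- **(α)** Every sufficiently long word equals $\omega[-m,n)$ for some $\omega\in\mathcal L$ and $m,n\ge0$.
- **(β)** For every locally constant $A:\Omega\to\mathrm{SL}(2,\mathbb R)$ there is a $c$ such that $\frac1{|n|}\log\|A(n,\omega)\|\to c$ as $n\to\pm\infty$, for all $\omega\in\mathcal L$.
- **(γ)** For every such $A$, every $\omega\in\mathcal L$ and every $v\ne0$, at most one of the limits $\lim_{n\to\pm\infty}\frac1{|n|}\log\|A(n,\omega)v\|$ is negative.

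In [S, Definition 5.13] the words in (α) need only meet a fixed window around the origin. Adding finitely many shifts to $\mathcal L$ reduces that version to ours. This preserves (β) and (γ), because $A(n,T^t\omega)=A(n+t,\omega)A(t,\omega)^{-1}$.

**Theorem A** ([S, Theorem 5.44]). *If $\Omega$ satisfies (LSC), then every locally constant $A:\Omega\to\mathrm{SL}(2,\mathbb R)$ is uniform.*

**Theorem B** ([S, Theorems 5.35 and 5.41]). *All simple Toeplitz subshifts and all Sturmian subshifts satisfy (LSC).*

**Corollary C** ([S, Corollary 5.21 and Theorem 5.45]). *Let $\Omega$ satisfy (LSC). Then $\Omega$ is minimal and uniquely ergodic. Let $f:\Omega\to\mathbb R\setminus\{0\}$ and $g:\Omega\to\mathbb R$ be locally constant, and suppose that no sequence $(f(T^k\omega),g(T^k\omega))_{k\in\mathbb Z}$ is periodic. Then the spectrum of the Jacobi operator*
$$(H_\omega\psi)(k)=f(T^k\omega)\psi(k-1)+g(T^k\omega)\psi(k)+f(T^{k+1}\omega)\psi(k+1)$$
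*on $\ell^2(\mathbb Z)$ is a Cantor set of Lebesgue measure zero.*

### Previous work

Uniformity of locally constant $\mathrm{SL}(2,\mathbb R)$ cocycles was proved by Lenz [L2] for Sturmian subshifts, and by Damanik and Lenz [DL2] under Boshernitzan's condition. Liu and Qu [LQ] showed that simple Toeplitz subshifts can violate that condition, and treated their Schrödinger cocycles by trace maps.

Theorems A and B are due to Grigorchuk, Lenz, Nagnibeda and Sell [GLNS]. We state them as in Sell's thesis [S], where Theorem A has no minimality hypothesis. The proofs in these two sources are essentially the same, and they are the simplest I know of.

### What is new

The earlier proof of Theorem A imports two results. The Oseledets–Ruelle theorem [R] is used to obtain a positive but non-sharp growth rate. Lenz's uniformity criterion [L3, Theorem 3] then upgrades this to uniformity. That criterion requires minimality and unique ergodicity, which must be established first. The earlier proof of Theorem B needs further tools. We replace these steps as follows.

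| Step | In [GLNS, S] | Here |
|---|---|---|
| Theorem A | Minimality, unique ergodicity, Ruelle's theorem, Lenz's criterion | One sequence of real numbers is Cauchy (Lemma 2); this gives the exact rate directly |
| (β) in the examples | The quasiweight condition (PQ), a subadditive theorem for it, and separate convergence proofs for each class | One subadditive inequality (Lemma 3) |
| (γ) in the examples | A Gordon argument for approximate cubes | Lemmas 2 and 3 again |

The proof of Theorem A is complete by the end of Section 3, and that of Theorem B by the end of Section 4. The only outside facts used there are Fekete's lemma and basic properties of irrational rotations.

The method also gives the following extension, which I have not found in the literature. Nothing else in the paper depends on it.

**Theorem D.** *Over a simple Toeplitz or Sturmian subshift, every locally constant $A:\Omega\to\mathrm{GL}(d,\mathbb C)$ is uniform, for every $d$.*

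### Sources of the ideas

Inequality (3) below is the matrix form of the strong hyperbolicity of the hyperbolic plane, due to Nica and Špakula [NS]. We include a direct proof. Hyperbolic geometry was applied to the avalanche principle for matrix products in [O, Sa]. Summing exponentially small increments, as in Lemma 2, is also the idea behind Ruelle's theorem. Lemma 3 is a word-by-word version of the subadditive theorems for linearly repetitive systems [DL1, L1]. Section 5 shortens an argument from [S].

## 2. A triangle inequality and a dichotomy

For $X\in\mathrm{SL}(2,\mathbb R)$ we have $\|X^{-1}\|=\|X\|\ge1$. Choose a unit vector $v_X$ with $\|Xv_X\|=1/\|X\|$. Define the symmetric function
$$\delta(X,Y)=\frac{\|XY^{-1}\|}{\|X\|\,\|Y\|}.$$

**Lemma 1.** *For $X,Y,Z\in\mathrm{SL}(2,\mathbb R)$ and every unit vector $v$,*
$$\delta(X,Z)\le\frac{\|Xv\|}{\|X\|}+\frac{\|Zv\|}{\|Z\|},\tag{1}$$
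$$\frac{\|Xv_Y\|}{\|X\|}\le\delta(X,Y),\tag{2}$$
$$\delta(X,Z)\le\delta(X,Y)+\delta(Y,Z).\tag{3}$$

*Proof.* Let $R$ be the rotation by $\pi/2$, and put $w=Rv$. Since $(Z^{-1})^{\top}=RZR^{-1}$, we have $\|w^{\top}Z^{-1}\|=\|Zv\|$. So
$$XZ^{-1}=(Xv)(v^{\top}Z^{-1})+(Xw)(w^{\top}Z^{-1})$$
has norm at most $\|Xv\|\|Z\|+\|X\|\|Zv\|$, which is (1). The identity $Xv_Y=(XY^{-1})Yv_Y$ gives (2). Taking $v=v_Y$ in (1) and applying (2) twice gives (3). ∎

**Lemma 2.** *Let $M_n\in\mathrm{SL}(2,\mathbb R)$, $n\in\mathbb Z$, satisfy $\sup_n\|M_{n+1}M_n^{-1}\|<\infty$ and $\|M_n\|=e^{c|n|+o(|n|)}$ with $c>0$. Then one of the following holds.*

- **(i)** *There is $\kappa>0$ such that $\delta(M_n,M_{-m})\ge\kappa$ for all $m,n\ge0$.*
- **(ii)** *We have $\|M_nM_{-n}^{-1}\|=e^{o(n)}$, and some unit vector $v$ satisfies $\|M_nv\|=e^{-c|n|+o(|n|)}$ as $n\to\pm\infty$.*

*Proof.* Write $\delta_{i,j}=\delta(M_i,M_j)$. By the hypotheses,
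$$\varepsilon_n:=\sum_{k\ge n}(\delta_{k,k+1}+\delta_{-k,-k-1})\le e^{-2cn+o(n)}.$$
By (3), increasing $n$ and $m$ by any amounts changes $\delta_{n,-m}$ by at most $\varepsilon_n+\varepsilon_m$. So $\delta_{n,-n}$ converges to some $\delta_\infty\geq 0$, and
$$|\delta_{n,-m}-\delta_\infty|\le\varepsilon_n+\varepsilon_m\qquad(m,n\ge0).$$

Suppose $\delta_\infty>0$. Then $\delta_{n,-m}\ge\delta_\infty/2$ when $m$ and $n$ are both large. When one of them is bounded, use $\delta(X,Y)\ge\min(\|X\|,\|Y\|)^{-2}$, which follows from $\|X\|\le\|XY^{-1}\|\|Y\|$ and symmetry. This gives (i).

Suppose $\delta_\infty=0$. Then $\delta_{n,-n}\le2\varepsilon_n$, which gives the first claim in (ii). Also $\delta_{\pm n,N}\le\varepsilon_n+\varepsilon_N$ for $N>n\ge0$. Let $v$ be an accumulation point of $v_{M_N}$ as $N\to\infty$. By (2),
$$\|M_{\pm n}\|^{-1}\le\|M_{\pm n}v\|\le\varepsilon_n\|M_{\pm n}\|,$$
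which gives the second claim. ∎

## 3. Proof of Theorem A

For a locally constant $A$ and $i\le j$, put
$$F_\omega(i,j)=\log\|A(j-i,T^i\omega)\|.$$
Let $C$ bound all $\|A(\omega)^{\pm1}\|$. Moving $i$ or $j$ by one step changes $F_\omega(i,j)$ by at most $\log C$. The word $\omega[i,j)$ determines every factor of the product except the first $J$ and the last $J$. Hence
$$\omega[i,j)=\eta[i',j')\quad\Longrightarrow\quad|F_\omega(i,j)-F_\eta(i',j')|\le4J\log C.\tag{4}$$

Now assume (LSC). Let $\omega\in\mathcal L$ and $M_n=A(n,\omega)$, so that $F_\omega(-m,n)=\log\|M_nM_{-m}^{-1}\|$. With $c\ge0$ from (β), we claim that
$$F_\omega(-m,n)=c(m+n)+o(m+n)\qquad(m,n\ge0,\ m+n\to\infty).\tag{5}$$

The upper bound follows from $\|M_nM_{-m}^{-1}\|\le\|M_n\|\|M_{-m}\|$. If $c=0$, the lower bound holds because $F_\omega\ge0$. If $c>0$, then (γ) rules out case (ii) of Lemma 2. So $\|M_nM_{-m}^{-1}\|\ge\kappa\|M_n\|\|M_{-m}\|$, and (5) follows.

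Since $\mathcal L$ is finite, (α), (4) and (5) give $F_\eta(0,N)=cN+o(N)$ uniformly in $\eta\in\Omega$. ∎

## 4. Proof of Theorem B

### 4.1 A criterion for (LSC)

For a positive integer $K$, call a word $u$ *$K$-recurrent* if it occurs in every word of length $K|u|$.

Given a locally constant $A$, let $\phi(n)=\max_\eta F_\eta(0,n)$. This sequence is subadditive and $|\phi(n)|\le n\log C$. By Fekete's lemma, $\phi(n)=\Lambda n+o(n)$ for some $\Lambda\in\mathbb R$.

**Lemma 3.** *Fix $K$. Then $F_\omega(i,i+n)=\Lambda n+o(n)$, uniformly over all $\omega$ and $i$ for which $\omega[i,i+n)$ is $K$-recurrent.*

*Proof.* The upper bound is $\phi(n)$. For the lower bound, choose $\eta$ with $F_\eta(0,Kn)=\phi(Kn)$. The word $\omega[i,i+n)$ occurs in $\eta[0,Kn)$, say at position $r$. Split the product at $r$ and $r+n$, and use (4):
$$\phi(Kn)\le\phi(r)+F_\omega(i,i+n)+\phi(Kn-n-r)+4J\log C.$$
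Since $\max_{k\le Kn}|\phi(k)-\Lambda k|=o(n)$, this gives $F_\omega(i,i+n)\ge\Lambda n-o(n)$. ∎

**Proposition 4.** *Let the finite set $\mathcal L\subset\Omega$ satisfy (α). Suppose there are integers $K\ge1$, $s$ and $t$ such that, for each $\omega\in\mathcal L$:*

- **(R1)** *the words $\omega[s-n,s)$ and $\omega[t,t+n)$ are $K$-recurrent for all $n\ge1$;*
- **(R2)** *the word $\omega[-n,n)$ is $K$-recurrent for infinitely many $n$.*

*Then $\Omega$ satisfies (LSC).*

*Proof.* Moving endpoints a bounded distance changes $F_\omega$ by $O(1)$. So (R1) and Lemma 3 show that $F_\omega(0,n)$ and $F_\omega(-n,0)$ both equal $\Lambda n+o(n)$. This is (β) with $c=\Lambda$.

For (γ), let $M_n=A(n,\omega)$ and let $v$ be a unit vector. If $\Lambda=0$, then $\|M_nv\|\ge\|M_n\|^{-1}=e^{o(|n|)}$, so neither limit is negative.

If $\Lambda>0$, then (R2) and Lemma 3 give $\|M_nM_{-n}^{-1}\|=e^{2\Lambda n+o(n)}$ along a subsequence. So case (i) of Lemma 2 holds. Now (1) gives $\|M_nv\|+\|M_{-n}v\|\ge\kappa$ for all $n$, and the two limits cannot both be negative. ∎

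### 4.2 Simple Toeplitz subshifts

Let $(a_k)_{k\ge0}$ be letters of a finite alphabet, and let $n_k\ge2$ be integers. Starting from the empty word $p_{-1}$, define
$$p_k=(p_{k-1}a_k)^{n_k-1}p_{k-1}.$$
Each $p_k$ is a palindrome, and is both a prefix and a suffix of $p_{k+1}$. Let $p$ be the one-sided limit of the $p_k$. The *simple Toeplitz subshift* $\Omega$ consists of the two-sided sequences all of whose finite subwords occur in $p$.

As in [S], for each letter $a$ that occurs infinitely often in $(a_k)$, let $\omega_a$ be the limit of $p_k\,a\,p_k$ with the central $a$ at position $0$. Whenever $a_{k+1}=a$, the word $p_k\,a\,p_k$ is a prefix of $p$. Hence $\omega_a\in\Omega$. Let $\mathcal L$ be the set of these sequences.

**Condition (α).** Given a word $u$, take the least $k$ such that $u$ occurs in $p_k$. If $u$ is long enough, then $k$ is large, so the letter $a_k$ occurs infinitely often in the coding sequence. Since $u$ does not occur in $p_{k-1}$, it covers one of the separating letters $a_k$ in $p_k$. Thus $u=x\,a_k\,y$, where $x$ is a suffix and $y$ is a prefix of $p_k$. That is, $u=\omega_{a_k}[-|x|,|y|+1)$.

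**Conditions (R1) and (R2).** Let $u$ be the prefix of $p$ of length $n\ge1$. Choose $k$ with
$$\ell:=|p_{k-1}|+1\le n<L:=|p_k|+1.$$
The sequence $p$ consists of blocks $p_k$ separated by single letters. Each block begins with $u$ and has period $\ell$. So it contains $u$ at the offsets $0,\ell,\dots,j\ell$, where $j$ is maximal with $j\ell+n<L$. The next block starts at offset
$$L\le(j+1)\ell+n\le j\ell+2n.$$
Successive occurrences of $u$ in $p$ therefore start at most $2n$ apart, and every subword of $p$ of length $3n$ contains $u$. The set of subwords of $p$ is closed under reversal, so the same holds for the reversal of $u$.

Thus all prefixes of $p$ and their reversals are $3$-recurrent. This is (R1), with $s=0$ and $t=1$. It also gives (R2), because $\omega_a[-|p_k|,|p_k|)$ is a prefix of $p$ whenever $a_{k+1}=a$.

### 4.3 Sturmian subshifts

We use the standard description by rotations. Let $\theta\in(0,1)$ be irrational. For $x\in\mathbb R/\mathbb Z$, put $\omega_x(k)=1$ if $x+k\theta\in[-\theta,0)$ modulo $1$, and $\omega_x(k)=0$ otherwise. The *Sturmian subshift* is the closure of the set of all $\omega_x$. Take $\mathcal L=\{\omega_0\}$.

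The points $-k\theta$ with $i\le k\le j$ cut the circle into half-open arcs $[y,z)$. The word $\omega_x[i,j)$ is constant as $x$ ranges over any one of these arcs.

**Condition (α).** Move $x$ to the left endpoint $-m\theta$ of its arc, where $0\le m\le n$. This gives $\omega_x[0,n)=\omega_0[-m,n-m)$.

**Condition (R1).** We use the return-time argument of the three-gap theorem [Sl]. Let $I=[-a,b)$ be the arc containing $0$ that is cut out by $\theta,2\theta,\dots,(n+1)\theta$. Then $b\equiv i\theta$ and $-a\equiv j\theta$ for some $1\le i,j\le n+1$.

A point of $[-a,0)$ is back in $I$ after $i$ steps of the rotation, and a point of $[0,b)$ after $j$ steps. Backward orbits are dense, so every two-sided orbit visits $I$ at least once in any $n+1$ consecutive steps. The same then holds for the translate $[-b,a)$ of $I$.

For $x\in I$ we have $\omega_x[-n-1,-1)=\omega_0[-n-1,-1)$. For $x\in[-b,a)$ we have $\omega_x[1,n+1)=\omega_0[1,n+1)$. Both words are therefore $2$-recurrent. This is (R1), with $s=-1$ and $t=1$.

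**Condition (R2).** There are infinitely many $q$ such that the fractional part of $q\theta$ is smaller than $\operatorname{dist}(k\theta,\mathbb Z)$ for all $1\le k<q$: take every second continued fraction denominator. Put $n=q-1$. Then $0$ and $q\theta$ lie in the same arc cut out by the points $k\theta$ with $|k|\le n$. Hence
$$\omega_0[-n,n)=\omega_{q\theta}[-n,n)=\omega_0[1,2n+1),$$
and this word is $2$-recurrent by (R1).

Proposition 4 now proves Theorem B for both classes. ∎

## 5. Proof of Corollary C

With Theorem A already available, the argument of [S, Propositions 5.17–5.19] becomes short. Let $D=\operatorname{diag}(2,\frac12)$ and let $u$ be a nonempty word. Apply Theorem A to the map equal to $D$ on the cylinder $\{\eta:\eta[0,|u|)=u\}$ and to the identity elsewhere. It shows that $u$ has a uniform frequency. So $\Omega$ is uniquely ergodic, and for minimality it suffices to show that this frequency is positive.

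By (α), $u$ occurs in some $\omega\in\mathcal L$. Suppose it occurs only finitely often. Then the shortest segment $w$ of $\omega$ containing all these occurrences appears in $\omega$ exactly once, say at position $t$. Let $A$ equal the quarter turn $R$ on the cylinder of $w$, and $D$ elsewhere. Then
$$A(2n+1,T^{t-n}\omega)=D^nRD^n=R,\qquad A(n,T^{t+1}\omega)=D^n.$$
This contradicts Theorem A. So $u$ occurs infinitely often in $\omega$.

Call a word a *return* if it contains $u$ exactly twice, once as a prefix and once as a suffix. For each $\eta\in\mathcal L$, only finitely many of the words $\eta[-m,n)$ with $m,n\ge0$ are returns. By (α), returns therefore have bounded length. So $u$ occurs with bounded gaps along a half-line of $\omega$, and its frequency is positive.

For the spectrum we use the same published result as [GLNS, S], namely [BP, Theorem 3 and Lemma 5]. It states the following. Let $\Omega$ be a minimal, uniquely ergodic, aperiodic subshift, and let $f,g$ be as in Corollary C. Suppose that
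$$\omega\mapsto\begin{pmatrix}\dfrac{E-g(T\omega)}{f(T^2\omega)}&-\dfrac1{f(T^2\omega)}\\[2mm] f(T^2\omega)&0\end{pmatrix}$$
is uniform for every $E\in\mathbb R$. Then the spectrum of $H_\omega$ is a Cantor set of Lebesgue measure zero.

Our hypothesis on $(f,g)$ makes $\Omega$ aperiodic. The displayed maps are locally constant with determinant one, so they are uniform by Theorem A. ∎

## 6. Proof of Theorem D

We use only (α), (R1) and (R2). Estimate (4) and Lemma 3 hold for $\mathrm{GL}(d,\mathbb C)$ with the same proofs. For $\omega\in\mathcal L$, put $P_n=A(n,\omega)$ and $Q_m=A(m,T^{-m}\omega)$, so that $F_\omega(-m,n)=\log\|P_nQ_m\|$. Write $\sigma_1\ge\sigma_2\ge\cdots$ for singular values. Put $\rho=\sigma_2/\sigma_1$, with $\rho=0$ in dimension one.

**Reduction to a gap.** Recall that $\|\wedge^jY\|=\sigma_1(Y)\cdots\sigma_j(Y)$. Apply (R1) and Lemma 3 to each $\wedge^jA$. This gives numbers $\Lambda=\lambda_1\ge\dots\ge\lambda_d$, independent of $\omega\in\mathcal L$, such that $\sigma_j(P_n)$ and $\sigma_j(Q_n)$ both equal $e^{\lambda_jn+o(n)}$.

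Let $r$ be the multiplicity of $\lambda_1$. The maximal growth rate of $\wedge^rA$ is $r\Lambda$, and
$$\tfrac1r\log\|\wedge^rA(n,\eta)\|\le F_\eta(0,n)\le\phi(n).$$
So $A$ is uniform if $\wedge^rA$ is. Replacing $A$ by $\wedge^rA$, we may assume that $\rho(P_n)$ and $\rho(Q_n)$ are $O(e^{-\tau n})$ for some $\tau>0$.

**The Cauchy argument.** Put $\Delta(X,Y)=\|XY\|/(\|X\|\|Y\|)$. Let $X,Y,Z$ be invertible and of norm one. The matrix $Y$ is within $\rho(Y)$ of a rank-one matrix $Y_0$ of norm one, and $\|XY_0Z\|=\|XY_0\|\|Y_0Z\|$. This gives the standard avalanche-type estimate
$$\big|\,\|XYZ\|-\|XY\|\|YZ\|\,\big|\le3\rho(Y).$$
By scale invariance, all invertible $X,Y,Z$ satisfy
$$|\Delta(XY,Z)-\Delta(Y,Z)|\le\frac{3\rho(Y)}{\Delta(X,Y)},\qquad|\Delta(X,YZ)-\Delta(X,Y)|\le\frac{3\rho(Y)}{\Delta(Y,Z)}.$$
The denominators are at least $C^{-2}$ when $X$, respectively $Z$, is a value of $A$. Adding one factor at a time and summing, we find a number $\Delta_\infty\ge0$ with
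$$\Delta(P_n,Q_m)=\Delta_\infty+O(e^{-\tau n}+e^{-\tau m}).$$

By (R2) and Lemma 3, $\Delta(P_n,Q_n)=e^{o(n)}$ along a subsequence. Hence $\Delta_\infty>0$. We also have the trivial bound $\Delta(P_n,Q_m)\ge C^{-2\min(m,n)}$, so $\Delta(P_n,Q_m)$ is bounded away from zero for all $m,n\ge0$. This gives (5) with $c=\Lambda$. Uniformity follows from (α) and (4), as in Section 3. ∎
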